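\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[AF-subalgebras and traces]{AF-subalgebras and traces of $C^*$-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every separable $C^*$-algebra $A$ of real rank zero contains an AF-algebra $B$ that is irreducible in all tracial representations of $A$ at once, and such that, on each corner, the quasitraces of $A$ form a closed face of the traces of $B$. Moreover, all $C^*$-algebras between $B$ and $A$ have the same ideal lattice, and every projection over $A$ is unitarily equivalent to one over $B$. This strengthens the AF-embedding theorem of Perera and R\o rdam. If $A$ is nuclear, then $B$ can be taken weakly dense in every tracial representation. One can arrange that the traces of $B$ are exactly the quasitraces of $A$ if and only if $V(A)$ is almost unperforated and the simple subquotients of $A$ are stably finite.
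\end{abstract}

\maketitle

\section{Introduction}

\noindent
With the recent solution of the Toms--Winter conjecture (\cite{EHSSTW}, \cite{OAI}), regularity of a simple nuclear $C^*$-algebra has become a matter of comparison theory. Whether comparison can fail in real rank zero is still unknown; see \cite[Section~1.3]{ABCPV}. One way of measuring how regular a $C^*$-algebra of real rank zero has to be is to ask how much of it can be seen from an AF-subalgebra. Here we study this question for traces.

Perera and R\o rdam proved in \cite[Theorem~4.3]{PR} that a separable $C^*$-algebra $A$ of real rank zero has an AF-subalgebra $B$ with the same ideal lattice, for which the map $V(B)\to V(A)$ of Murray--von Neumann monoids is onto. An earlier theorem of Lin, recalled in \cite{PR}, gives an isomorphism of monoids when $A$ has stable rank one and $K_0(A)$ is a dimension group. The theorem of Perera and R\o rdam does not say whether extremal traces remain extremal on $B$, how large $B$ is in a tracial representation, or when all traces of $B$ come from $A$.

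Our main result, Theorem~\ref{main}, deals with these three points. With no further hypothesis on $A$, we find $B$ such that the quasitraces of $A$ form a closed face of the traces of $B$ on each corner. Also, the relative commutant of $\pi_\tau(B)$ in $\pi_\tau(A)''$ is the centre, for every trace $\tau$, bounded or not. Both conclusions of \cite{PR} are strengthened at the same time: every intermediate $C^*$-algebra has the same ideal lattice, and projections are matched up to unitary equivalence in each matrix size.

The theorem also says exactly when equality can be achieved. One can have $\pi_\tau(B)''=\pi_\tau(A)''$ for all $\tau$ if and only if the algebras $\pi_\tau(A)''$ are injective, and hence whenever $A$ is nuclear. One can have that every trace on $B$ extends to a quasitrace on $A$ if and only if $V(A)$ is almost unperforated and all simple subquotients of $A$ are stably finite. We do not decide whether almost unperforation is automatic. For simple algebras, that is the open problem mentioned above.

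The statement about relative commutants is a $C^*$-algebraic version, for all traces simultaneously, of Popa's theorem on irreducible hyperfinite subfactors \cite{Po81}. The statement about equality of traces complements the work of Moodie and Robert \cite{MR}, who characterized abstractly the cones of traces of AF-algebras.

The closest results to our density statement are recent. Following work of Vaccaro \cite{Va}, it is shown in \cite{OAI} that a simple, separable, unital, non-elementary, stably finite nuclear $C^*$-algebra whose tracial ultrapower has real rank zero has uniform property $\Gamma$. That paper also has a version for non-simple algebras with tracially small full projections. In \cite{EHSSTW}, hyperfiniteness is proved for regular amenable tracially complete algebras of type II$_1$. Hyperfiniteness of the tracial completion is therefore not new in these cases (cf.\ \cite{TC}). What we add is a single increasing sequence of finite-dimensional subalgebras of $A$ itself that works for all traces, with no assumption of simplicity, unitality or divisibility. Our proof does not use these results.

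The proof has an algebraic and an analytic part. In Section~3 we show that every conical refinement monoid satisfies Shen's criterion up to a tracially small remainder, and that almost unperforation allows the remainder to be absorbed. In Section~4 we enlarge a finite-dimensional subalgebra by packing matrix algebras into its corners. This is a form of Popa's local quantization (\cite{Po86}, \cite{Po97}), made uniform over the traces by a greedy procedure and Dini's theorem. Some consequences are recorded in Section~5.

\section{Ideals, traces and states}

\noindent
All monoids are abelian and conical, and carry the algebraic preorder. As in \cite{PR}, $x\propto y$ means that $x\le ny$ for some $n\in\N$. We put $M_u=\{x\in M\mid x\propto u\}$. In a \emph{refinement monoid}, any two finite decompositions of an element have a common refinement. The same then holds for finitely many decompositions, and $x\le\sum y_i$ implies $x=\sum x_i$ with $x_i\le y_i$. A monoid $(\Z^+)^n$ is called \emph{simplicial}, and a limit of a sequence of these is a \emph{dimension monoid}. A monoid is \emph{almost unperforated} if $(k+1)x\le ky$ implies $x\le y$.

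Let $\cF(M)$ be the cone of \emph{functionals}, that is, monoid morphisms $M\to[0,\infty]$. Let $S(M,u)$ be the compact convex set of \emph{states}, that is, morphisms $\lambda\colon M_u\to[0,\infty)$ with $\lambda(u)=1$. A state becomes a functional when it is given the value $\infty$ outside $M_u$. When $u$ is fixed and $x\in M_u$, we write $\wh x$ for the continuous function $\lambda\mapsto\lambda(x)$ on $S(M,u)$. Inequalities between such functions are pointwise.

We use two standard consequences of the Hahn--Banach theorem. For $a,b\in M_u$,
\begin{equation}\label{HB}
\wh a<\wh b\quad\Longrightarrow\quad ma+t\le mb+t\ \text{ for some }m\in\N,\ t\in M_u .
\end{equation}
This is \cite[Theorem~4.12]{Go}, applied to the partially ordered group associated with $M_u$; it also holds if there are no states. If $M$ is almost unperforated, then by \cite[Proposition~3.2]{Ro04},
\begin{equation}\label{AU}
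a\propto b\ \text{ and }\ \lambda(a)<1\text{ for all }\lambda\in S(M,b)\quad\Longrightarrow\quad a\le b .
\end{equation}
We say that $M$ has \emph{enough states} if $u\propto c$ whenever $c\in M_u$ and $\wh c>0$ on $S(M,u)$.

Let $A$ be a separable $C^*$-algebra of real rank zero, and let $L(A)$ be its lattice of closed two-sided ideals. Hereditary subalgebras, quotients and matrix algebras of $A$ have real rank zero, and have approximate units of projections \cite{BP}. The monoid $V(A)$ is a countable refinement monoid whose order-ideals correspond to the ideals of $A$, and $V(A/I)=V(A)/V(I)$ (\cite{Zh}, \cite{AGOP}).

By a \emph{trace} or \emph{quasitrace} we mean a lower semicontinuous trace or $2$-quasitrace $A_+\to[0,\infty]$. These form cones $T(A)\subseteq QT(A)$, which agree for AF-algebras. For unital $A$, we write $T_1(A)$ and $QT_1(A)$ for the normalized ones; the former is a face of the latter \cite[II.4.5]{BH}. In real rank zero, evaluation on projections gives identifications
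\begin{equation}\label{QT}
QT(A)=\cF(V(A)),\qquad QT_1(eAe)=S(V(A),[e])
\end{equation}
for non-zero projections $e\in A$; see \cite[III.1.3]{BH} and \cite[Proposition~4.2]{ERS}.

Let $\pi_\tau$ be the GNS representation of a trace $\tau$ (see \cite[Chapter~6]{Di}). The ideal $J_\tau$ generated by the elements of finite trace acts non-degenerately, and its projections have finite trace. For such a projection $e$, the corner $\pi_\tau(e)\pi_\tau(A)''\pi_\tau(e)$ is the von Neumann algebra of the GNS representation of $\tau|_{eAe}$. Every tracial state on a corner of $A$ extends to a trace on $A$.

\begin{lem}\label{enough}
Let $A$ be a separable $C^*$-algebra of real rank zero. Then $V(A)$ has enough states if and only if every simple subquotient $J/I$ of $A$ is stably finite.
\end{lem}

\begin{proof}
A simple algebra $D$ of real rank zero is stably finite exactly when $V(D)$ has a non-zero finite functional. Indeed, such a functional is faithful. If there is none, then \eqref{HB} gives $mu+t\le t$ with $u\neq0$.

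Put $M=V(A)$. Suppose that the simple subquotients are stably finite, that $c\in M_u$, and that $u\not\propto c$. Let $J$ be the ideal with $V(J)=M_u$. By Zorn's lemma, $J$ has a maximal proper ideal $I$ with $c\in V(I)$. A non-zero finite functional on $V(J/I)$ gives a state in $S(M,u)$ that vanishes at $c$.

Conversely, suppose that $M$ has enough states and that $J/I$ is simple. Take $u\in V(J)\setminus V(I)$. Each $c\in V(I)\cap M_u$ is annihilated by a state in $S(M,u)$. By compactness, one state annihilates them all. The ideal $J_0$ generated by $u$ satisfies $J_0/(I\cap J_0)\cong J/I$, so this state gives a non-zero finite functional on $V(J/I)$.
\end{proof}

\section{States on dimension monoids and refinement monoids}

\noindent
Throughout this section $M$ is a refinement monoid. Let $\Delta$ be simplicial, with basis $e_1,\dots,e_n$, and let $\alpha\colon\Delta\to M$ be a morphism. A \emph{factorization} of $\alpha$ is a pair of morphisms $\beta\colon\Delta\to\Delta'$ and $\alpha'\colon\Delta'\to M$, with $\Delta'$ simplicial and $\alpha=\alpha'\circ\beta$. Factorizations can be iterated, and adjoining a basis element with a prescribed image in $M$ is an example. An element of $\Delta$ is \emph{multiplicity free} if its coordinates are at most one.

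Our first lemma is a variant of \cite[Lemma~3.1]{PR} and \cite[Lemma~1.9]{We92}.

\begin{lem}\label{free}
Suppose that $x,y\in\Delta$ have disjoint supports and that one of them is multiplicity free. If $\alpha(x)=\alpha(y)$, then $\alpha$ has a factorization with $\beta(x)=\beta(y)$. If $\alpha(x)\le\alpha(y)$, then it has one with $\beta(x)\le\beta(y)$.
\end{lem}

\begin{proof}
Suppose that $\alpha(x)=\alpha(y)$. By symmetry, we may write $x=\sum_{i\in P}e_i$ and $y=\sum_{j\in Q}y_je_j$, where $P$ and $Q$ are the supports. Refinement gives elements $c_{ijl}$, for $i\in P$, $j\in Q$ and $1\le l\le y_j$, such that
\[
\alpha(e_i)=\sum_{j,l}c_{ijl},\qquad \alpha(e_j)=\sum_ic_{ijl}\quad\text{for each }l .
\]
For fixed $j$, take a common refinement of these $y_j$ decompositions of $\alpha(e_j)$. It consists of elements $d_{jf}$, indexed by the maps $f\colon\{1,\dots,y_j\}\to P$, with $c_{ijl}=\sum_{f(l)=i}d_{jf}$. Replace the basis elements indexed by $P\cup Q$ with new ones $g_{jf}$, keep the others, and put
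\[
\alpha'(g_{jf})=d_{jf},\qquad \beta(e_j)=\sum_fg_{jf},\qquad \beta(e_i)=\sum_{j,f}|f^{-1}(i)|\,g_{jf}.
\]
This is a factorization, and $\beta(x)=\sum_{j,f}y_jg_{jf}=\beta(y)$.

If $\alpha(x)+c=\alpha(y)$, adjoin a basis element $e$ that maps to $c$, and apply the first part to $x+e$ and $y$.
\end{proof}

\noindent
Apply the lemma to $e_1$ and $ke_2$, and take the coordinatewise minimum of $\beta(e_1)$ and $\beta(e_2)$. This shows that in $M$,
\begin{equation}\label{meet}
a\le kb\quad\Longrightarrow\quad\text{there is }z\text{ with }z\le a,\ z\le b,\ a\le kz .
\end{equation}
We use this to show that comparison always holds up to a tracially small error.

\begin{lem}\label{compare}
Let $a,b\in M_u$ and $\delta>0$, and suppose that $\wh a<\wh b+\delta$ on $S(M,u)$. Then $a=z+r$, where $z\le b$ and $\wh r<\delta$.
\end{lem}

\begin{proof}
If there are no states, take $z=0$. Otherwise, by compactness, choose $k,l\in\N$ and $\delta'$ such that $l/k<\delta'<\delta$ and $\wh a<\wh b+l/k$. By \eqref{HB}, after multiplying $k$ and $l$ by a common factor, there is $t\in M_u$ with
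\begin{equation}\label{stable}
ka+t\le kb+lu+t .
\end{equation}

We first cancel $t$ approximately (cf.\ \cite[Section~1]{We92}). Start with $x_0=ka$, $y_0=kb+lu$ and $t_0=t$. Given $x_j+t_j\le y_j+t_j$, refinement yields decompositions $x_j=x_j'+x_{j+1}$ and $t_j=y_{j+1}+t_{j+1}$ such that
\[
x_j'+y_{j+1}\le y_j,\qquad x_{j+1}+t_{j+1}\le t_j=y_{j+1}+t_{j+1}.
\]
After $n$ steps we have $x_0\le y_0+x_n$. Moreover, $\wh x_n\le\wh y_n\le\dots\le\wh y_1$ and $y_1+\dots+y_n\le t$, so $\wh x_n\le\wh t/n$. Taking $n$ large, we obtain
\[
ka=p+p',\qquad p\le kb,\qquad \wh{p'}\le k\delta' .
\]

Since $p\le ka$, \eqref{meet} gives $z_0\le a$ with $z_0\le p\le kz_0$. Since $z_0\le kb$, it also gives $z\le b$ with $z\le z_0\le kz$. Thus $p\le k^2z$, and so $\wh a-\delta'\le k\wh z$. Writing $a=z+a_1$ and $b=z+b_1$, we get
\[
\wh a_1-\delta'\le(1-1/k)(\wh a-\delta').
\]
The pair $(a_1,b_1)$ satisfies \eqref{stable} with the same $k$ and $l$, and with $t+kz$ in place of $t$. We can therefore repeat the argument. After finitely many repetitions, what is left of $a$ is less than $\delta$ on all states.
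\end{proof}

\noindent
Next comes the approximate form of Shen's criterion. The induction is that of Effros, Handelman and Shen \cite{EHS}, with Lemma~\ref{compare} in place of unperforation. For $v\in(\Z^+)^n$ and $c\in M$, we write $vc=(v_1c,\dots,v_nc)\in M^n$.

\begin{lem}\label{shen}
For each $\xi\in\Z^n$ there is a constant $C$ with the following property. If $a\in(M_u)^n$, $\delta>0$ and $|\sum_i\xi_i\wh a_i|<\delta$, then
\[
a=\sum_{k=1}^m v_kc_k+d,
\]
where $v_k\in(\Z^+)^n$, $\langle\xi,v_k\rangle=0$, $c_k\in M_u$, $d\in(M_u)^n$ and $\sum_i\wh d_i\le C\delta$.
\end{lem}

\begin{proof}
We use induction on $\max_i|\xi_i|$, and then on the number of indices at which this maximum is attained. If $\xi=0$, take the $v_k$ to be the standard basis vectors and $d=0$.

Otherwise we may assume that $\xi_1=\max_i|\xi_i|$. Put $Q=\{j\mid\xi_j<0\}$. The hypothesis gives $\wh a_1<\sum_{j\in Q}\wh a_j+\delta$. By Lemma~\ref{compare} and refinement,
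\[
a_1=r+\sum_{j\in Q}z_j,\qquad a_j=z_j+a_j'\quad(j\in Q),\qquad \wh r<\delta .
\]
Form a tuple $a'$ from the elements $a_i$ ($i\notin Q\cup\{1\}$), $a_j'$ and $z_j$ ($j\in Q$). Give them the coefficients $\xi_i$, $\xi_j$ and $\xi_1+\xi_j$, respectively, and call the resulting vector $\xi'$. As $0\le\xi_1+\xi_j<\xi_1$, the induction hypothesis applies to $\xi'$, with some constant $C'$. Also $|\sum_i\xi_i'\wh{a_i'}|<(1+\xi_1)\delta$.

We have $a=Ta'+e_1r$, where $T$ is the matrix with columns $e_i$, $e_j$ and $e_1+e_j$, and $T^{t}\xi=\xi'$. Applying $T$ to the decomposition of $a'$ gives the required decomposition of $a$, with $C=2C'(1+\xi_1)+1$.
\end{proof}

\begin{prop}\label{step}
Let $\alpha\colon\Delta\to M$ be a morphism with $\Delta$ simplicial, let $x,y\in\Delta$, and let $N\in\N$.
\begin{enumerate}
\item If $\alpha(x)=a+b$, there is a factorization with $\beta(x)=x'+x''$, where $\alpha'(x')=a$ and $\alpha'(x'')=b$.
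\item If $\alpha(x)\propto\alpha(y)$, there is a factorization with $\beta(x)\propto\beta(y)$.
\item If $\alpha(x)=\alpha(y)$, there is a factorization with $\beta(x)=z+r$ and $\beta(y)=z+s$, where $N\lambda(\alpha'(r+s))\le\lambda(\alpha(x))$ for all $\lambda\in\cF(M)$.
\item If $\alpha(x)=\alpha(y)$, and $M$ is almost unperforated and has enough states, there is a factorization with $\beta(x)=z+r$ and $\beta(y)=z+s$, where $N(r+s)\le\beta(x+y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i). Adjoin basis elements $e'$ and $e''$ mapping to $a$ and $b$, and apply Lemma~\ref{free} to $e'+e''$ and $x$.

(ii). This is \cite[Lemma~3.6]{PR}. It also follows by applying Lemma~\ref{free} to a large multiple of $y$ and the sum of the basis elements that occur in $x$ but not in $y$.

(iii). Basis elements outside the support of $x+y$ will be left unchanged, so we assume that there are none. Put $u=\alpha(x+y)$, $a_i=\alpha(e_i)$ and $\xi=x-y$. Then $\sum\xi_i\wh a_i=0$ on $S(M,u)$. Lemma~\ref{shen} gives $a=\sum_{k=1}^mv_kc_k+d$, with $v_k\ne0$ and
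\begin{equation}\label{small}
\sum_i(x_i+y_i)\wh d_i\le\frac1{2N}.
\end{equation}
Let $\Delta'$ have basis $g_1,\dots,g_m,h_1,\dots,h_n$, and define
\begin{equation}\label{fact}
\alpha'(g_k)=c_k,\qquad\alpha'(h_i)=d_i,\qquad\beta(e_i)=\sum_k(v_k)_i\,g_k+h_i .
\end{equation}
Since $\langle x,v_k\rangle=\langle y,v_k\rangle$, we can take $z=\sum\langle x,v_k\rangle g_k$, $r=\sum x_ih_i$ and $s=\sum y_ih_i$. The required inequality is \eqref{small} when $0<\lambda(u)<\infty$, and is trivial otherwise.

(iv). Keep the notation of (iii). If $u=0$, take $\beta=0$. Otherwise $S(M,u)$ is non-empty, because $M$ has enough states. Put $c=c_1+\dots+c_m$. By \eqref{small} we have $\wh c>0$, and hence $u\propto c$.

Let $L=N\max_i(x_i+y_i)$. As $\sum\xi_i\wh d_i=0$, we can apply Lemma~\ref{shen} to $d$. This gives a longer decomposition
\[
a=\sum_{k=1}^{m'}v_kc_k+d',\qquad L\sum_i\wh{d_i'}<\min\wh c ,
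\]
whose first $m$ terms are unchanged. Since $M_c=M_u$, \eqref{AU} gives $L\sum d_i'\le c$.

Let $\beta_1$ be the factorization \eqref{fact} of the longer decomposition, and let $z_1,r_1,s_1$ be the corresponding elements. Apply Lemma~\ref{free} to $L\sum h_i$ and the multiplicity free element $g_1+\dots+g_m$. We obtain a further factorization $\beta_2$ with
\[
N\beta_2(r_1+s_1)\le\beta_2\Big(L\sum_ih_i\Big)\le\beta_2(g_1+\dots+g_m)\le\beta_2\beta_1(x+y).
\]
The last inequality holds because $v_k\neq0$ for $k\le m$. Take $\beta=\beta_2\beta_1$.
\end{proof}

\noindent
We now pass to the limit. For a morphism $\alpha$ from a dimension monoid $\Delta$ into $M$, consider the following properties.
\begin{itemize}
\item[(P1)] $\alpha$ is onto.
\item[(P2)] $\alpha(x)\propto\alpha(y)$ implies $x\propto y$.
\item[(P3)] If $\alpha(x)=\alpha(y)$ and $N\in\N$, then $x=z+r$ and $y=z+s$, with $N\lambda(\alpha(r+s))\le\lambda(\alpha(x))$ for all $\lambda\in\cF(M)$.
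\item[(P4)] If $\alpha(x)=\alpha(y)$ and $N\in\N$, then $x=z+r$ and $y=z+s$, with $N(r+s)\le x+y$.
\end{itemize}
Write $\alpha^*(\lambda)=\lambda\circ\alpha$.

\begin{lem}\label{face}
\begin{enumerate}
\item If {\rm(P1)}, {\rm(P2)} and {\rm(P3)} hold, then for each $e\in\Delta$ the map $\alpha^*$ is an affine homeomorphism from $S(M,\alpha(e))$ onto a closed face of $S(\Delta,e)$.
\item If {\rm(P1)}, {\rm(P2)} and {\rm(P4)} hold, then $\alpha^*\colon\cF(M)\to\cF(\Delta)$ is bijective.
\item If {\rm(P1)} holds and $\alpha^*\colon\cF(M)\to\cF(\Delta)$ is onto, then $M$ is almost unperforated and has enough states.
\end{enumerate}
\end{lem}

\begin{proof}
(i). By (P1) and (P2), $\alpha(\Delta_e)=M_{\alpha(e)}$. Hence $\alpha^*$ is a continuous affine injection of compact sets. Suppose that $\lambda\circ\alpha=t\mu+(1-t)\mu'$ in $S(\Delta,e)$, with $0<t<1$. If $x,y\in\Delta_e$ and $\alpha(x)=\alpha(y)$, then (P3) gives
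\[
t\,|\mu(x)-\mu(y)|\le t\mu(r+s)\le\lambda(\alpha(r+s))\le\lambda(\alpha(x))/N
\]
for every $N$. So $\mu(x)=\mu(y)$, and $\mu$ factors through $\alpha$.

(ii). Injectivity follows from (P1). Let $\mu\in\cF(\Delta)$ and $\alpha(x)=\alpha(y)$. By (P2), $\mu(x)$ and $\mu(y)$ are both finite or both infinite. In the first case, (P4) gives $|\mu(x)-\mu(y)|\le\mu(x+y)/N$ for all $N$. So $\mu$ factors through $\alpha$.

(iii). The functional that is $0$ on $\Delta_y$ and $\infty$ elsewhere factors through $\alpha$, and this gives (P2). Suppose that $(k+1)\alpha(x)\le k\alpha(y)$. Then $x\propto y$, and $\mu(x)<1$ for all $\mu\in S(\Delta,y)$. Dimension monoids are almost unperforated, so $x\le y$ by \eqref{AU}, and $\alpha(x)\le\alpha(y)$.

Next suppose that $\alpha(y)\propto\alpha(x)$ and $\alpha(x)\not\propto\alpha(y)$. Then $\Delta_y$ is a proper order-ideal of $\Delta_x$. The corresponding quotient dimension group is non-zero and has an order unit, so it has a state. This gives $\mu\in S(\Delta,x)$ with $\mu(y)=0$, and $\mu$ descends to a state in $S(M,\alpha(x))$ vanishing at $\alpha(y)$.
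\end{proof}

\noindent
The following theorem strengthens \cite[Theorem~3.9]{PR}, which gives (P1) and (P2).

\begin{thm}\label{monoid}
Let $M$ be a countable refinement monoid. There are a dimension monoid $\Delta$ and a morphism $\alpha\colon\Delta\to M$ satisfying {\rm(P1)} and {\rm(P2)}, such that $\alpha^*$ maps $S(M,\alpha(e))$ homeomorphically onto a closed face of $S(\Delta,e)$ for every $e\in\Delta$. One can arrange that $\alpha^*\colon\cF(M)\to\cF(\Delta)$ is bijective if and only if $M$ is almost unperforated and has enough states.
\end{thm}

\begin{proof}
Construct morphisms $\alpha_n\colon\Delta_n\to M$ by successive factorizations, starting from $\Delta_0=0$. At the odd steps, adjoin a basis element mapping to the next element in an enumeration of $M$. At the even steps, apply parts (ii)--(iv) of Proposition~\ref{step}, whenever their hypotheses hold, to the image of a triple $(x,y,N)$ from an earlier stage. Each stage has countably many triples, so we can arrange to treat them all.

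The conclusions persist under further factorization. Hence the limit satisfies (P1)--(P3), and also (P4) if $M$ is almost unperforated and has enough states. Now use Lemma~\ref{face}.
\end{proof}

\noindent
By Wehrung's embedding theorems \cite{We98}, there are countable simple cancellative refinement monoids that are not almost unperforated. So the face in Theorem~\ref{monoid} cannot always be made the whole state space, even for such monoids.

\section{Construction of the AF-subalgebra}

\noindent
The algebra $B$ will be the closure of an increasing union of finite-dimensional subalgebras of $A$. We need several ways to enlarge such a subalgebra.

\begin{lem}\label{enlarge}
Let $F$ be a finite-dimensional $C^*$-subalgebra of a $C^*$-algebra $A$.
\begin{enumerate}
\item If $e\in F$ is a projection and $eFe\subseteq D\subseteq eAe$, where $D$ is a finite-dimensional $C^*$-algebra, then $C^*(F,D)$ is finite-dimensional.
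\item Let $(\beta,\alpha')$ be a factorization of $V(F)\to V(A)$, and let $\Delta''$ be the order-ideal generated by the image of $\beta$. There are a finite-dimensional $C^*$-algebra $G$ with $F\subseteq G\subseteq A$ and a morphism $\gamma\colon\Delta''\to V(G)$ such that $\gamma\circ\beta$ is induced by $F\subseteq G$, and $\gamma$ followed by $V(G)\to V(A)$ is $\alpha'|_{\Delta''}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). Since $DFD=D(eFe)D\subseteq D$, the space $F+\operatorname{span}FDF$ is a $^*$-algebra. It contains $F$ and $D$.

(ii). Choose a minimal projection $f_i$ in each simple summand of $F$, and write $\beta([f_i])=\sum_kv_{ki}g_k$ in the basis of $\Delta''$. Then $f_i$ is an orthogonal sum of labelled projections in $A$, of which $v_{ki}$ have label $k$ and class $\alpha'(g_k)$. For each $k$, join all projections with label $k$ by a system of matrix units. These span an algebra $D$ to which (i) applies with $e=\sum f_i$. Put $G=C^*(F,D)$, and let $\gamma(g_k)$ be the class of a projection with label $k$.
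\end{proof}

\noindent
Suppose that $A$ is unital and that $F$ is a unital finite-dimensional subalgebra. A row $z=(z_1,\dots,z_m)$ over $A$ is \emph{equivariant} if there is a unital $^*$-homomorphism $\rho\colon F\to M_m(\C)$ with $az=z\rho(a)$ for all $a\in F$. A \emph{tile} of length $m$ is an equivariant row $w$ such that $w^*w=q1_m$ for a projection $q\in A$. We call $q$ the \emph{base} and $t=ww^*$ the \emph{support} of $w$.

The support commutes with $F$, and $Ft\subseteq wM_m(\C)w^*$. If $q'\le q$ is a projection, then $wq'$ is a tile with base $q'$. Tiles $w^1,\dots,w^l$ with orthogonal supports $t_1,\dots,t_l$ determine the finite-dimensional algebra
\begin{equation}\label{packed}
\bigoplus_jw^jM_{m_j}(\C)(w^j)^*\ \oplus\ F\Big(1-\sum_jt_j\Big),
\end{equation}
which contains $F$. We also speak of tiles in $\pi(A)''$ for a representation $\pi$, with $F$ acting through $\pi$.

\begin{lem}\label{polar}
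\begin{enumerate}
\item Let $q$ be a projection, and let $z=zq$ be an equivariant row with $\|z^*z-q1_m\|\le\delta<1$. Then $w=z(z^*z)^{-1/2}$ is a tile with base $q$, and $\|w-z\|\le\delta$.
\item Let $w$ be a tile, and let $r$ be a projection commuting with $F$ such that $\|(1-r)w\|\le\eta<1$. There is a tile $w'$ with the same base and with support below $r$, such that $\|w'-w\|\le2\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the inverse is taken in $M_m(qAq)$. The matrix $z^*z$ commutes with $\rho(F)$, so $w$ is equivariant, and $\|w-z\|=\|(z^*z)^{1/2}-q1_m\|\le\delta$. For (ii), apply (i) to $z=rw$ with $\delta=\eta^2$.
\end{proof}

\noindent
The next lemma will control the ideals of intermediate algebras. It begins with a scalar compression argument, which is also used in \cite{OAI}.

\begin{lem}\label{fill}
Let $A$ be unital and of real rank zero, let $F\subseteq A$ be a unital finite-dimensional subalgebra, let $p\in A$ be a projection, and let $0<\ep<1$. There is a finite-dimensional algebra $G$, with $F\subseteq G\subseteq A$, containing projections $d_1,\dots,d_l$ that together generate the same ideal of $A$ as $p$ and satisfy $\|(1-p)d_j\|<\ep$.
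\end{lem}

\begin{proof}
Put $n=\dim F$, and choose $\gamma,\delta>0$ such that
\[
n\gamma+n\delta/\gamma+(n\gamma+\delta)^{1/2}<\ep/2 .
\]
There are non-zero projections $q_1,\dots,q_l$ with sum $p$, and states $\varphi_j$ on $F$, such that
\[
\|q_jaq_j-\varphi_j(a)q_j\|\le\delta\|a\|\qquad(a\in F).
\]
To see this, take a self-adjoint basis $h_1,\dots,h_n$ of $F$. Approximate $ph_1p$ by an element of $pAp$ with finite spectrum. In the corner of each spectral projection do the same with $h_2$, and so on. The earlier estimates pass to subprojections. Finally put $\varphi_j(a)=\psi_j(q_jaq_j)$ for any state $\psi_j$ on $q_jAq_j$.

Fix $j$, and write $q=q_j$ and $\varphi=\varphi_j$. Choose matrix units $g_{st}$ for $F$ with $\varphi(g_{st})=\delta_{st}\lambda_s$, and put $\Sigma=\{s\mid\lambda_s\ge\gamma\}$. Let $z$ be the row with entries
\[
z_{ts}=\lambda_s^{-1/2}g_{ts}q,
\]
where $s\in\Sigma$ and $t$ belongs to the same simple summand as $s$. This row is equivariant and has length $m\le n$. Every entry of $z^*z-q1_m$ has norm at most $\delta/\gamma$. So Lemma~\ref{polar} gives a tile $w^j$ with base $q$ and $\|w^j-z\|\le n\delta/\gamma$.

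Let $\zeta\in\C^m$ have coordinates $\zeta_{ss}=\lambda_s^{1/2}$, the others being zero. Then $1-n\gamma\le\|\zeta\|^2\le1$. Also $z\zeta=gq$ with $g=\sum_{s\in\Sigma}g_{ss}$, and $\|gq-q\|^2\le n\gamma+\delta$. The unit vector $\zeta_j=\zeta/\|\zeta\|$ therefore satisfies $\|w^j\zeta_j-q_j\|<\ep/2$.

It remains to make the supports orthogonal. Let $I_j$ be the ideal generated by $q_1,\dots,q_j$, with $I_0=0$. Suppose that we have tiles $\tilde w^1,\dots,\tilde w^{j-1}$ with orthogonal supports whose bases generate $I_{j-1}$. The sum $t$ of their supports lies in $I_{j-1}$. Hence there is a projection $c$, from an approximate unit of $q_jI_{j-1}q_j$, with $\|tw^j(q_j-c)\|\le\ep/4$. Lemma~\ref{polar} gives a tile $\tilde w^j$ within $\ep/2$ of $w^j(q_j-c)$, with base $q_j-c$ and support orthogonal to $t$. The bases now generate $I_j$.

Let $G$ be the algebra \eqref{packed} of the tiles $\tilde w^j$, and let $d_j$ be the range projection of the partial isometry $\tilde w^j\zeta_j$. Then $d_j\in G$ is equivalent to the base of $\tilde w^j$, and $\|(1-p)d_j\|=\|(1-p)\tilde w^j\zeta_j\|<\ep$.
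\end{proof}

\noindent
For a tracial state $\tau$ and a row $z$, put $\|z\|_{2,\tau}=(\sum_i\tau(z_i^*z_i))^{1/2}$. We suppress $\pi_\tau$ from the notation when no confusion can arise.

\begin{lem}\label{lift}
Let $A$ and $F$ be as in Lemma~\ref{fill}, and let $\tau\in T_1(A)$. Every tile in $\pi_\tau(A)''$ is a $\|\cdot\|_{2,\tau}$-limit of tiles in $A$ of the same length.
\end{lem}

\begin{proof}
Let $w$ be a tile with length $m$, base $q$ and representation $\rho$. All limits below are limits of bounded sequences in $\|\cdot\|_{2,\tau}$. Kaplansky's density theorem gives rows $z^n$ over $A$, of norm at most one, converging to $w$. The average $z\mapsto\int_{U(F)}uz\rho(u)^*\,du$ is contractive in both norms and fixes $w$. So we may assume that $az^n=z^n\rho(a)$ for $a\in F$. Then
\[
h_n=\sum_{i,j}\big|(z^n_i)^*z^n_j-\delta_{ij}1\big|^2\longrightarrow m(1-q).
\]
Put $\gamma=1/(2m)$. Choose self-adjoint elements $h_n'\in A$ of finite spectrum with $\|h_n-h_n'\|\le\gamma^2/(2n)$. Let $q_n$ be the spectral projection of $h_n'$ for $(-\infty,\gamma^2/2]$. As $\gamma^2/2$ lies strictly between $0$ and $m$, we have $q_n\to q$.

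Also $q_nh_nq_n\le\gamma^2q_n$. Hence $y_n=z^nq_n$ satisfies $\|y_n^*y_n-q_n1_m\|\le m\gamma=1/2$, and $y_n\to w$. Let $f$ be continuous, with $f(0)=0$ and $f(s)=s^{-1/2}$ on $[1/2,3/2]$. The rows $y_nf(y_n^*y_n)$ are tiles by Lemma~\ref{polar}, and they converge to $wf(q1_m)=w$.
\end{proof}

\noindent
The following proposition is the analytic core of the paper. The error estimate is the one in Popa's maximality argument \cite{Po86}. Related arguments appear in \cite{EHSSTW} and in \cite{OAI}, where overlap and approximation error are likewise combined in one cost. Here we pack the tiles greedily from a fixed countable list, so that no comparison or divisibility is needed.

\begin{prop}\label{dense}
Let $A$ be a separable unital $C^*$-algebra of real rank zero such that $\pi_\tau(A)''$ is injective for every extremal $\tau\in T_1(A)$. Let $F\subseteq A$ be a unital finite-dimensional subalgebra, let $x\in A$ be a contraction, and let $\ep>0$. There are a finite-dimensional algebra $G$ with $F\subseteq G\subseteq A$ and a contraction $y\in G$ such that $\|x-y\|_{2,\tau}<\ep$ for all $\tau\in T_1(A)$.
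\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$ with $51\eta^2<\ep^2$. Let $w$ be a tile with length $m$ and base $q$, let $b\in M_m(\C)$ be a contraction, and let $r$ be a projection commuting with $F$. Put
\[
X=rxw-wb,\qquad Y=rx^*w-wb^*,
\]
and define the \emph{cost}, a positive element in the corner of $q$, by
\[
H(w,b,r)=\sum_{i=1}^m\Big(\frac1m\big(X_i^*X_i+Y_i^*Y_i\big)+m\,w_i^*(1-r)w_i\Big).
\]
For each $m$, choose a countable norm-dense set of pairs $(w,b)$ with $w$ in $A$. List all these pairs in a sequence in which each occurs infinitely often.

\emph{The packing.} We construct tiles $w^j$ with orthogonal supports $t_j$. Put $r_0=1$ and $r_j=1-t_1-\dots-t_j$. At step $j$, let $(w,b)$ be the $j$th pair of the list, with length $m$ and base $q$. Put $b_j=b$ and $H=H(w,b,r_{j-1})$. Approximate $H$ within $\eta^2/3$ by a self-adjoint element of $qAq$ with finite spectrum, and let $q'\le q$ be its spectral projection for $(-\infty,2\eta^2/3]$. Then
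\[
q'Hq'\le\eta^2q',\qquad (q-q')H(q-q')\ge\tfrac13\eta^2(q-q').
\]
The first inequality gives
\[
\|(1-r_{j-1})wq'\|^2\le\sum_i\|q'w_i^*(1-r_{j-1})w_iq'\|\le\eta^2 .
\]
By Lemma~\ref{polar}, there is a tile $w^j$ (possibly zero) with base $q'$ and support $t_j\le r_{j-1}$, such that $\|w^j-wq'\|\le2\eta$. The second inequality shows that, for every $\tau\in T_1(A)$,
\begin{equation}\label{gain}
\tau(t_j)=m\tau(q')\ge m\big(\tau(q)-3\eta^{-2}\tau(H)\big).
\end{equation}

\emph{The error.} At step $j$, both $\|Xq'\|_{2,\tau}^2$ and $\|Yq'\|_{2,\tau}^2$ are at most $m\tau(q'Hq')\le\eta^2\tau(t_j)$. Replacing $wq'$ by $w^j$ changes each of these rows by a row $Z=Zq'$ of norm at most $4\eta$, and $\|Z\|_{2,\tau}\le4\eta\,\tau(t_j)^{1/2}$. Put $y_j=w^jb_j(w^j)^*$. Multiplying the rows on the right by $(w^j)^*$, we get
\[
\|r_{j-1}xt_j-y_j\|_{2,\tau}^2\le25\eta^2\tau(t_j),\qquad
\|r_{j-1}x^*t_j-y_j^*\|_{2,\tau}^2\le25\eta^2\tau(t_j).
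\]
As $r_jy_j^*=0$, the second estimate gives $\|t_jxr_j\|_{2,\tau}^2\le25\eta^2\tau(t_j)$.

The contraction $y=y_1+\dots+y_n$ belongs to the algebra \eqref{packed} of $w^1,\dots,w^n$, and
\[
x-y=r_nxr_n+\sum_{j=1}^n(r_{j-1}xt_j-y_j)+\sum_{j=1}^nt_jxr_j .
\]
The terms occupy disjoint blocks with respect to $t_1,\dots,t_n,r_n$, so they are orthogonal for $\tau$. Therefore
\[
\|x-y\|_{2,\tau}^2\le\tau(r_n)+50\eta^2\qquad(\tau\in T_1(A)).
\]
It suffices to show that $\tau(r_n)\to0$ uniformly on $T_1(A)$. By Dini's theorem, pointwise convergence is enough.

\emph{The remainder.} Suppose that the function $\tau\mapsto\lim_n\tau(r_n)$ is not zero. It is affine and upper semicontinuous, so by Bauer's maximum principle it is positive at some extremal $\tau$. Let $r\ne0$ be the strong limit of the $r_n$ in the factor $\cM=\pi_\tau(A)''$. It commutes with $F$. By Connes' theorem \cite{Co}, $r\cM r$ is a matrix algebra or the hyperfinite II$_1$ factor.

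In either case, $r\cM r$ is generated by an increasing sequence of finite-dimensional subalgebras containing $Fr$. (In the II$_1$ case, realize the factor as the weak closure of an AF-algebra with unique trace that contains a trace-preserving copy of $Fr$. Any two such copies are unitarily conjugate.) Using conditional expectations, we find such a subalgebra $D$ and a contraction $a\in D$ with
\[
2\|rxr-a\|_{2,\tau}^2<\tfrac16\eta^2\tau(r).
\]

A simple summand of $D$, with matrix units $g_{st}$, gives a tile $w=(g_{11},\dots,g_{m1})$ in $\cM$ with support below $r$. If $b\in M_m(\C)$ is the corresponding component of $a$, then $X=(rxr-a)w$ and $Y=(rxr-a)^*w$. Summing over the summands of $D$, we obtain
\[
\sum m\,\tau(H(w,b,r))=2\|rxr-a\|_{2,\tau}^2,\qquad\sum m\,\tau(q)=\tau(r).
\]
So one of these pairs satisfies
\begin{equation}\label{cheap}
\tau(H(w,b,r))<\tfrac16\eta^2\tau(q).
\end{equation}

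This strict inequality survives small $\|\cdot\|_{2,\tau}$-perturbations of the tile $w$ and the projection $r$, and small perturbations of $b$. By Lemma~\ref{lift}, it therefore holds for a pair $(w,b)$ in our list. For that pair it also holds with $r_{j-1}$ in place of $r$, for all large $j$. By \eqref{gain}, $\tau(t_j)\ge\tau(q)/2>0$ at each of the infinitely many large steps $j$ that use this pair. This contradicts $\sum_j\tau(t_j)\le1$.
\end{proof}

\noindent
We can now prove the main theorem.

\begin{thm}\label{main}
Let $A$ be a separable $C^*$-algebra of real rank zero. Then $A$ contains an AF-algebra $B$ with the following properties.
\begin{enumerate}
\item For every ideal $I$ of $A$, the algebra $I\cap B$ contains an approximate unit for $I$. For every $C^*$-algebra $C$ with $B\subseteq C\subseteq A$, intersection gives lattice isomorphisms $L(A)\to L(C)\to L(B)$.
\item Every projection in $M_n(A)$ is unitarily equivalent to a projection in $M_n(B)$. In particular, $V(B)\to V(A)$ is onto.
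\item For every non-zero projection $e\in B$, restriction is an affine homeomorphism from $QT_1(eAe)$ onto a closed face of $T_1(eBe)$.
\item For every trace $\tau$ on $A$, the relative commutant $\pi_\tau(B)'\cap\pi_\tau(A)''$ is the centre of $\pi_\tau(A)''$, and this is also the centre of $\pi_\tau(B)''$.
\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{4}
\item $B$ can be chosen so that $\pi_\tau(B)''=\pi_\tau(A)''$ for all traces $\tau$ if and only if every $\pi_\tau(A)''$ is injective. In that case one can arrange that, for each non-zero projection $e\in B$, the unit ball of $eBe$ is dense in that of $eAe$ for the seminorm $\sup_{\tau\in T_1(eAe)}\|\cdot\|_{2,\tau}$.
\item $B$ can be chosen so that restriction $QT(A)\to T(B)$ is bijective if and only if $V(A)$ is almost unperforated and every simple subquotient of $A$ is stably finite.
\end{enumerate}
If the conditions in both {\rm(v)} and {\rm(vi)} hold, then one algebra $B$ serves for both.
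\end{thm}

\begin{proof}
Fix a countable dense set $P$ of projections in $A$. For each projection $e\in A$, fix a countable dense subset $X_e$ of the unit ball of $eAe$. For each finite-dimensional $F\subseteq A$, fix a finite set $E(F)$ representing the unitary equivalence classes of non-zero projections in $F$. If $D\subseteq eAe$ is finite-dimensional with unit $e$, put $\Phi_D(x)=\int_{U(D)}uxu^*\,du$.

We attach to $F$ the following conditions on a finite-dimensional algebra $G$ with $F\subseteq G\subseteq A$. There is one condition for each choice of the data, and $N$ ranges over $\N$.
\begin{itemize}
\item[(R1)] For $p\in P$: $G$ contains a projection $d$ in the ideal of $A$ generated by $p$, with $\|dp-p\|<1/N$.
\item[(R2)] For $p\in P$: $G$ contains projections $d_j$ that together generate the same ideal of $A$ as $p$, with $\|d_j-pd_j\|<1/2$.
\item[(R3)] For $x,y\in V(F)$, $a,b\in V(A)$, and each part of Proposition~\ref{step} whose hypotheses hold: the factorization $V(F)\to V(G)\to V(A)$ satisfies the conclusion of that part.
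\item[(R4)] For $e\in E(F)$ and $x\in X_e$: there is a $C^*$-algebra $D$ with $e\in D\subseteq eGe$ such that $\operatorname{dist}(\Phi_D(\operatorname{Re}x),eGe)<1/N$.
\item[(R5)] For $e\in E(F)$ and $x\in X_e$, provided that all $\pi_\tau(A)''$ are injective: $eGe$ contains a contraction $y$ with $\|x-y\|_{2,\tau}<1/N$ for all $\tau\in T_1(eAe)$.
\end{itemize}
There are countably many conditions, and each passes from $G$ to larger algebras. We check that each can be met by enlarging any given finite-dimensional $G_0\supseteq F$.

For (R1), let $I$ be the ideal generated by $p$, and let $g^{(k)}_{st}$ be matrix units for $G_0+\C1$ in the unitization of $A$. Let $d_k$ run through an approximate unit of projections for $g^{(k)}_{11}Ig^{(k)}_{11}$. The projections $d=\sum_{k,s}g^{(k)}_{s1}d_kg^{(k)}_{1s}$ commute with $G_0$ and form an approximate unit for $I$. Take $G=C^*(G_0,d)$ for a suitable $d$.

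For (R2), we may assume by the previous step that $G_0$ contains a projection $e$ such that $eAe$ contains a projection $p'$ with $\|p-p'\|<1/4$. Apply Lemma~\ref{fill} to $eG_0e\subseteq eAe$ and $p'$, with $\ep=1/4$, and then Lemma~\ref{enlarge}(i).

For (R3), apply Proposition~\ref{step} to $V(G_0)\to V(A)$, and then Lemma~\ref{enlarge}(ii). All elements in the conclusions of that proposition lie in $\Delta''$.

For (R4), take $D=eG_0e$. The algebra $D'\cap eAe$ is isomorphic to a finite direct sum of corners of $A$, so it has real rank zero. In it, approximate $\Phi_D(\operatorname{Re}x)$ by a self-adjoint element $h$ of finite spectrum. Then apply Lemma~\ref{enlarge}(i) to $C^*(D,h)$.

For (R5), apply Proposition~\ref{dense} to $eG_0e\subseteq eAe$, and then Lemma~\ref{enlarge}(i).

A diagonal enumeration now gives finite-dimensional algebras $F_0\subseteq F_1\subseteq\cdots$ such that every condition attached to some $F_n$ is satisfied by some $F_m$. Let $B$ be the closure of their union, and let $\alpha\colon V(B)\to V(A)$ be induced by the inclusion. By (R3), $\alpha$ satisfies (P2) and (P3). Under the conditions of (vi) it also satisfies (P4), by Lemma~\ref{enough}. Every non-zero projection in $B$ is conjugate, by a unitary in the unitization of $B$, to a member of some $E(F_n)$. So it suffices to prove statements about the corners $eBe\subseteq eAe$ for these members.

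\smallskip
(i). An ideal $I$ of $A$ is the closed span of $P\cap I$. By (R1), an approximate unit for $I\cap B$ is therefore one for $I$. In particular, $I\mapsto I\cap B$ is injective.

Let $J$ be an ideal of $B$, and let $I$ be the ideal that it generates in $A$. If $q\in I\cap B$ is a projection, then $\alpha([q])\propto\alpha([q'])$ for some projection $q'\in J$. So $q\in J$ by (P2). Hence $I\cap B=J$, and $L(A)\to L(B)$ is an isomorphism.

Now let $K$ be an ideal of $C$, and let $I$ be the ideal of $A$ with $I\cap B=K\cap B$. It remains to show that $K=I\cap C$. Since $K$ contains an approximate unit for $I$, we have $I\cap C\subseteq K$.

Conversely, let $a\in K_+$ and $c>0$. Let $p$ be a projection in the hereditary subalgebra of $A$ generated by $(a-c)_+$, so that $cp\le a$. Choose $p_0\in P$ with $\|p-p_0\|<1/4$, and let $d_j\in B$ be given by (R2) for $p_0$. Then $\|d_j-pd_j\|\le3/4$, so
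\[
d_jad_j\ge c\,d_jpd_j\ge\tfrac7{16}c\,d_j .
\]
Thus $d_j\in K\cap B\subseteq I$, and it follows that $p_0$ and $p$ belong to $I$. The projections $p$ contain an approximate unit for the hereditary subalgebra, so $(a-c)_+\in I$. As $c$ was arbitrary, $a\in I$.

\smallskip
(ii). By (i), a projection in $M_n(A)$ is unitarily equivalent to a projection $p\le e\otimes1_n$, for some projection $e$ in some $F_m$. By (R3) and Proposition~\ref{step}(i), we can write $e\otimes1_n=q+q'$ with projections $q,q'\in M_n(B)$ such that $q\sim p$ and $q'\sim e\otimes1_n-p$ over $A$. Then $p$ and $q$ are unitarily equivalent. In particular, (P1) holds.

\smallskip
(iii) and (vi). These follow from Lemma~\ref{face}, Lemma~\ref{enough} and \eqref{QT}.

\smallskip
(iv). First let $\tau\in T_1(eAe)$, and let $\cN\subseteq\cM$ be the weak closures of $eBe$ and $eAe$ in the GNS representation. Let $y\in\cN'\cap\cM$ be a self-adjoint contraction, and let $\ep>0$. Choose $x\in X_e$ with $\|\operatorname{Re}x-y\|_{2,\tau}<\ep$. Each $\Phi_D$ with $e\in D\subseteq eBe$ fixes $y$ and contracts $\|\cdot\|_{2,\tau}$. By (R4), $y$ is within $2\ep$ of $\cN$ in this norm. Hence $\cN'\cap\cM$ is the centre of $\cN$.

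Let $z\neq0,1$ be a central projection of $\cN$. Then $\tau|_{eBe}$ is a proper convex combination of the normalizations of $\tau(z\,\cdot)$ and $\tau((1-z)\,\cdot)$. By (iii), these extend to quasitraces on $eAe$, and $\tau$ is the same convex combination of the extensions. As $T_1(eAe)$ is a face of $QT_1(eAe)$, the extensions are traces. So $\tau(z\,\cdot)$ extends from $eBe$ to a trace on $eAe$ dominated by $\tau$. Such a trace has the form $\tau(c\,\cdot)$, with $c$ central in $\cM$ and $0\le c\le1$. Then $\tau(cb)=\tau(zb)$ for all $b\in\cN$. Taking $b=1-z$ and $b=z$ gives $c(1-z)=0=(1-c)z$, so $z=c$. Thus $\cN$ and $\cM$ have the same centre.

Now let $\tau$ be any trace on $A$. By (i), there is an increasing approximate unit $(e_n)$ for $J_\tau$ consisting of projections in $B$. They have finite trace, and $\pi_\tau(e_n)\to1$ strongly. Let $y\in\pi_\tau(B)'\cap\pi_\tau(A)''$. By the finite case, $y\pi_\tau(e_n)$ lies in $\pi_\tau(B)''$ and is central in the corner of $\pi_\tau(A)''$ given by $e_n$. Hence $y$ lies in $\pi_\tau(B)''$ and is central in $\pi_\tau(A)''$. This proves (iv).

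\smallskip
(v). The condition is necessary, since $\pi_\tau(B)''$ is injective. If it holds, then (R5) gives the stated density of unit balls. For a trace $\tau$ and $(e_n)$ as above, $\pi_\tau(e_nBe_n)$ is then weakly dense in $\pi_\tau(e_nAe_n)$ for every $n$. Hence $\pi_\tau(B)''=\pi_\tau(A)''$.
\end{proof}

\noindent
The algebra $F_0$ in the proof is arbitrary, so $B$ may be required to contain any given finite-dimensional subalgebra. If $A$ is unital, then $1_A\in B$ by (i). If $V(A)$ is itself a dimension monoid, then the exact Shen criterion \cite{EHS} can be added to (R3). This makes $V(B)\to V(A)$ an isomorphism, as in Lin's theorem.

\section{Simple and nuclear $C^*$-algebras}

\noindent
Following R\o rdam \cite{Ro21}, a unital inclusion is called \emph{$C^*$-irreducible} if all intermediate $C^*$-algebras are simple. Parts (i), (ii) and (iv) of Theorem~\ref{main} give the following strengthening of the unital case of \cite[Corollary~4.4]{PR}.

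\begin{cor}
Every simple, separable, unital $C^*$-algebra $A$ of real rank zero contains a $C^*$-irreducible AF-subalgebra $B$ such that $V(B)\to V(A)$ is onto, and such that $\pi_\tau(B)''$ is an irreducible subfactor of $\pi_\tau(A)''$ for every extremal tracial state $\tau$.
\end{cor}

\noindent
For nuclear algebras we obtain the next result. It needs neither the universal coefficient theorem nor any classification of $C^*$-algebras.

\begin{cor}
Let $A$ be a separable nuclear $C^*$-algebra of real rank zero. Then $A$ has an AF-subalgebra $B$ with the same ideals, and the same projections up to unitary equivalence, that is weakly dense in every tracial representation. If $A$ is also $\mathcal Z$-stable and its simple subquotients are stably finite, then $B$ can be chosen so that restriction $T(A)\to T(B)$ is bijective as well.
\end{cor}

\begin{proof}
Every representation of a nuclear $C^*$-algebra generates an injective von Neumann algebra, so Theorem~\ref{main}(v) applies. If $A$ is $\mathcal Z$-stable, then $V(A)$ is almost unperforated \cite{Ro04}, and (vi) applies too. Finally, $QT(A)=T(A)$ by Haagerup's theorem \cite{Ha}, applied to the corners of $A$.
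\end{proof}

\noindent
Let $A$ be simple, separable, stably finite and of real rank zero. By Theorem~\ref{main}(vi), $A$ has an AF-subalgebra with the same projections and the same (quasi)traces if and only if $V(A)$ is almost unperforated, that is, if and only if $A$ has strict comparison. Removing this last hypothesis is therefore equivalent to solving the strict comparison problem for these algebras. The remark after Theorem~\ref{monoid} shows that the refinement property alone cannot do so. The following weaker question, in which surjectivity on projections is given up, is also left open.

\begin{question}
Does every simple, separable, unital, stably finite $C^*$-algebra $A$ of real rank zero contain a simple unital AF-subalgebra $B$ for which restriction $QT_1(A)\to T_1(B)$ is bijective?
\end{question}

\end{document}
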